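# The Income Fluctuation Problem with Present Bias: Uniqueness and Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much risk guarantees a unique Markov equilibrium for a sophisticated quasi-hyperbolic consumer in discrete time. Let $\beta$ measure present bias and $\gamma$ relative risk aversion, and suppose that the density of next period wealth has elasticity at most $\alpha-1$. We show that equilibrium is unique if $\alpha(1-\beta)\le\gamma$. With multiplicative shocks and a concave technology, consumption is also continuous and increasing if $(\alpha+1)(1-\beta)\le\gamma$. Neither bound can be improved. Uniqueness follows from a more general spectral radius condition, under which backward induction converges geometrically. Applications include lognormal returns and earnings, stochastic volatility and nonconvex growth.

## 1. Introduction

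A quasi-hyperbolic consumer weights current and future utility by $1,\beta\delta,\beta\delta^2,\dots$. If she foresees her own later choices, her saving problem is a game between successive selves. This game is the standard model of present bias in household finance and macroeconomics. See, for example, Strotz (1956), Phelps and Pollak (1968), Laibson (1997) and Harris and Laibson (2001).

The model has two well known defects. One is multiplicity: Krusell and Smith (2003) construct a continuum of Markov equilibria in a deterministic growth model. The other is irregularity: consumption can jump downward as wealth rises (Harris and Laibson, 2001; Chatterjee and Eyigungor, 2016). Numerical methods can fail to converge as well (Maliar and Maliar, 2016).

Researchers have responded by keeping $\beta$ near one, by assuming naive beliefs, or by moving to continuous time, where Harris and Laibson (2013) obtain uniqueness. Laibson and Maxted (2023) find numerically that calibrated noise and short periods remove the irregularities. To our knowledge, however, the following questions are open in discrete time once $\beta$ is away from one:

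- Can ordinary shocks to returns, earnings or productivity make equilibrium unique?
- If so, how much risk is needed?
- Does backward induction converge to the equilibrium?
- How much risk makes consumption continuous and increasing?

We answer them in three steps.

First, we prove that backward induction is an $n$-step contraction whenever a certain matrix has spectral radius below one. The matrix is computed from $\beta$, $\delta$, $\gamma$ and the transition density. Equilibrium is then unique, even among discontinuous and time-dependent Markov strategies. Utility may be unbounded, and the technology need not be concave.

Second, we identify a threshold. If the elasticity of the transition density never exceeds $\gamma/(1-\beta)-1$, the spectral condition holds for every $\delta<1$. For any larger bound on the elasticity, we construct a model with a concave technology and two equilibria.

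Third, we show that lowering this bound by one makes consumption continuous and increasing. For CRRA utility with $\gamma>1$, this second threshold is also exact.

Our use of a spectral radius condition follows Ma, Stachurski and Toda (2018), who build on Li and Stachurski (2014). They compare consumption policies through marginal utility, and obtain an $n$-step contraction by bounding the propagation of errors with a positive operator of small spectral radius. Their supremum distance is unsuitable under present bias, since policies jump and the Euler equation contains the derivative of next period's policy. We work with continuation values, whose distance controls the *integral* of the marginal utility gap when $u(0)=-\infty$. Decreasing absolute risk aversion bounds the conflict between selves by this gap, and monotonicity of saving controls the ensuing integration by parts. Our matrix bound on errors is of the Perov type used by Toda (2021).

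The closest results on uniqueness are those of Harris and Laibson (2001, 2003) and Balbus, Reffett and Woźny (2018). The former establish existence for general $\beta$, but regularity and uniqueness only for $\beta$ sufficiently close to one. We borrow their observation that saving is monotone, and their identity linking current and continuation values. The latter allow any $\beta$, under a mixing condition that makes expected continuation value concave in saving whatever the shape of the value function. Budget constraints with additive or multiplicative shocks do not generally have that property.

Our results have limits. The thresholds are exact for classes of transition laws, and a particular model beyond them may still be well behaved. A risk-free return is covered only when saving is capped. Strategies that condition on past actions are not considered.

Section 2 describes the model. Section 3 treats uniqueness and section 4 regularity. Section 5 contains applications. Proofs are collected in two appendices.

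## 2. Set up

### 2.1. Preliminaries

Functions of locally bounded variation on $(0,\infty)$ are taken to be right continuous, and $df$ is the Stieltjes measure of $f$. For a signed measure $\nu$, we write $\nu^-$ for its negative part and $|\nu|$ for its variation. The spectral radius of a matrix $K$ is $r(K)$. The letter $C$ denotes finite constants, and $0^0:=1$.

Following Olshen and Savage (1970), we call a density $k$ on $(0,\infty)$ *$\alpha$-unimodal* if $k(x)/x^{\alpha-1}$ is nonincreasing. For smooth $k$ this says that $xk'(x)/k(x)\le\alpha-1$, so a smaller $\alpha$ forces more dispersion. The class is closed under scaling and mixing. Writing a nonincreasing function as an integral of indicators shows that its members are exactly the scale mixtures of
$$g_\alpha(x):=\alpha x^{\alpha-1}\mathbf 1\{0<x<1\}.$$
Gamma, Weibull and log-logistic densities with shape $\alpha$ are examples.

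### 2.2. The consumer's problem

The exogenous state $\{z_t\}$ is a Markov chain on a finite set $\mathsf Z$ with transition matrix $P$. Self $t$ observes $z_t$ and wealth $a_t>0$, consumes $c_t\in[0,a_t]$ and saves $s_t=a_t-c_t$. Given the past and $z_{t+1}$, wealth $a_{t+1}$ has density $k(\cdot\mid s_t,z_t,z_{t+1})$ on $(0,\infty)$. Self $t$ maximizes
$$\mathbb E_t\Big[u(c_t)+\beta\sum_{j\ge1}\delta^ju(c_{t+j})\Big],\qquad \beta\in(0,1],\ \delta\in(0,1).$$

**Assumption 2.1.** The function $u\colon\mathbb R_+\to[-\infty,\infty)$ is continuous, and is $C^2$ on $(0,\infty)$ with $u'>0>u''$. There are constants $\gamma>0$ and $\theta\in[0,1]$, with $\gamma\ge1-\beta$, such that

1. risk tolerance $\tau:=-u'/u''$ satisfies $\tau(0):=\tau(0+)=0$ and $0\le\tau(c')-\tau(c)\le(c'-c)/\gamma$ for $c<c'$, and
2. $u(c)\le C(1+c^\theta)$.

**Example 2.1.** CRRA utility, $u'(c)=c^{-\gamma}$, has $\tau(c)=c/\gamma$. We can take $\theta=0$ if $\gamma>1$, $\theta=1-\gamma$ if $\gamma<1$, and any $\theta\in(0,1]$ if $\gamma=1$.

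Throughout, we put
$$\varepsilon:=1-\beta,\qquad \kappa:=\varepsilon/\gamma\in[0,1],\qquad m(x):=1+x^\theta+|u(x)|.$$

**Assumption 2.2.** Each density $k(\cdot\mid s,z,z')$ has locally bounded variation. The map $s\mapsto k(\cdot\mid s,z,z')$ is continuous from $\mathbb R_+$ into $L^1(m\,dx)$, and $\int u(x)k(x\mid s,z,z')\,dx$ is bounded below.

With such a density we associate the signed measure
$$\nu[k]:=k\,dx-\kappa\,d(xk).\tag{1}$$
It takes the place of the transition law in our estimates, and equals that law when $\beta=1$. The next assumption restricts growth.

**Assumption 2.3.** There are numbers $G(z,z')\ge0$ such that
$$\int x^\theta\,d\big|\nu[k(\cdot\mid s,z,z')]\big|\le G(z,z')s^\theta+C\quad\text{for all }s,z,z',$$
and the matrix $H(z,z'):=\delta P(z,z')G(z,z')$ satisfies $r(H)<1$.

When $\theta=0$, this only asks that the measures have bounded total variation, since we can take $G=0$.

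**Example 2.2.** Suppose that $a_{t+1}=\xi F(s_t,\eta)$, where $(\xi,\eta)$ is a fresh draw from a law that may depend on $(z_t,z_{t+1})$. Let $\xi>0$ have a conditional density $g(\cdot\mid\eta)$ of locally bounded variation. Let $F$ be continuous and nondecreasing in $s$, with $0<F(s,\eta)\le\bar R(\eta)s+\bar Y(\eta)$. Define $L_p(\eta):=\int x^p\,d|\nu[g(\cdot\mid\eta)]|$, and suppose that
$$\mathbb E\big[\,|u(\xi F(0,\eta))|+L_0+(\xi^\theta+L_\theta)(\bar R^\theta+\bar Y^\theta)\big]<\infty .$$
Then assumption 2.2 holds, $\int d|\nu[k]|\le\mathbb EL_0$, and the inequality in assumption 2.3 holds with $G=\mathbb E\,L_\theta\bar R^\theta$. This is verified in appendix A.

### 2.3. Equilibrium

Given Borel policies $c_t(a,z)\in[0,a]$, let $V_t(a,z)$ be the expectation of $\sum_{j\ge0}\delta^ju(c_{t+j})$ from $(a_t,z_t)=(a,z)$. The assumptions ensure that $V_t$ is well defined in $[-\infty,\infty)$. The value to self $t$ of saving $s$ is
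$$\phi_t(s,z):=\beta\delta\sum_{z'}P(z,z')\int V_{t+1}(x,z')\,k(x\mid s,z,z')\,dx.$$
The sequence $\{c_t\}$ is a *Markov equilibrium* if

1. $c_t(a,z)$ maximizes $u(c)+\phi_t(a-c,z)$ over $c\in[0,a]$ for all $t,a,z$, and
2. $\inf_t\phi_t(0,z)>-\infty$ for all $z$.

The second condition excludes profiles in which every action is optimal because every payoff is $-\infty$. It is automatic if $u(0)$ is finite. An equilibrium is *stationary* if $c_t$ does not depend on $t$.

## 3. Uniqueness Results

Assumptions 2.1–2.3 are in force from now on. Let $\mathscr H$ be the Banach space of continuous $\phi\colon\mathbb R_+\times\mathsf Z\to\mathbb R$ with
$$\|\phi\|:=\sup_{s,z}\frac{|\phi(s,z)|}{1+s^\theta}<\infty .$$
For $\phi\in\mathscr H$, define
$$W_\phi(a,z):=\max_{0\le s\le a}\{u(a-s)+\phi(s,z)\}.$$
Let $s_\phi(a,z)$ be the largest maximizer and let $c_\phi:=a-s_\phi$. Earlier selves value this choice at
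$$B_\phi:=\beta u(c_\phi)+\phi(s_\phi,z)=W_\phi-\varepsilon u(c_\phi).\tag{2}$$
One step of backward induction is therefore
$$S\phi(s,z):=\delta\sum_{z'}P(z,z')\int B_\phi(x,z')\,k(x\mid s,z,z')\,dx .$$

**Proposition 3.1.** *The operator $S$ maps $\mathscr H$ into itself. Moreover:*

1. *If $\{c_t\}$ is a Markov equilibrium, then $\{\phi_t\}$ is bounded in $\mathscr H$, $\phi_t=S\phi_{t+1}$, and $c_t=c_{\phi_t}$ outside a countable set.*
2. *If $\phi=S\phi$, then $c_\phi$ is a stationary equilibrium in which the value of saving is $\phi$.*

When $u(0)=-\infty$, the function $W_\phi$ is an antiderivative of $u'\circ c_\phi$. The norm then controls the integrated gap in marginal utility:
$$\rho(c_\phi,c_\psi):=\sup_{a,z}\frac1{1+a^\theta}\Big|\int_0^a(u'\circ c_\phi-u'\circ c_\psi)(x,z)\,dx\Big|\le2\|\phi-\psi\|.\tag{3}$$

The difficulty lies in the last term of (2). Close functions $\phi$ and $\psi$ can induce very different consumption at a given wealth level. The next lemma shows that this effect is controlled on average, by a measure that does not depend on $\phi$ or $\psi$.

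**Lemma 3.1.** *Let $k$ be one of the transition densities and fix $z$. Suppose that $\phi_0,\phi_1\in\mathscr H$ satisfy $|\phi_1(s,z)-\phi_0(s,z)|\le\omega(s):=A_0+A_1s^\theta$, where $A_0,A_1\ge0$. Then*
$$\Big|\int(B_{\phi_1}-B_{\phi_0})(x,z)\,k(x)\,dx\Big|\le\int\omega\,d|\nu[k]|.$$

This leads to our main condition.

**Assumption 3.1.** There are numbers $\Lambda(z,z')$ such that $\int d|\nu[k(\cdot\mid s,z,z')]|\le\Lambda(z,z')$ for all $s$, and the matrix $K(z,z'):=\delta P(z,z')\Lambda(z,z')$ satisfies $r(K)<1$.

**Theorem 3.1.** *If assumption 3.1 holds, then $S^n$ is a contraction on $\mathscr H$ for some $n$. In addition:*

1. *$S$ has a unique fixed point $\phi^*$, and $c^*:=c_{\phi^*}$ is a stationary equilibrium.*
2. *In every Markov equilibrium and at every date, $\phi_t=\phi^*$, and $c_t=c^*$ outside a countable set.*
3. *If $\phi\in\mathscr H$ and $\varrho>\max\{r(K),r(H)\}$, then $\|S^n\phi-\phi^*\|=O(\varrho^n)$, and $c_{S^n\phi}\to c^*$ outside a countable set.*

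The countable set consists of the states at which the consumer is indifferent between two actions. Taking $\phi=0$ in part 3 shows that finite horizon equilibria converge to $c^*$.

When the measures (1) are nonnegative they are probability measures, and we can take $K=\delta P$. This gives the following.

**Theorem 3.2.** *If every transition density is $\alpha$-unimodal and*
$$\alpha(1-\beta)\le\gamma,\tag{4}$$
*then the conclusions of theorem 3.1 hold.*

For CRRA utility with $\gamma>1$, assumption 2.3 is automatic in this case, so $\delta<1$ is unrestricted. The next result shows that (4) cannot be weakened.

**Theorem 3.3.** *Let utility be CRRA with $\gamma\ge1-\beta>0$. Suppose that $\alpha(1-\beta)>\gamma$, and let $\gamma/[\alpha(1-\beta)]<\delta<1$. There is a bounded, concave and nondecreasing $F$ with $F(0)=1$ such that the model*
$$a_{t+1}=\xi_{t+1}F(s_t),\qquad \xi_t\overset{\rm iid}{\sim}g_\alpha,$$
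*satisfies assumptions 2.1–2.3 and has two stationary equilibria that differ on an interval of wealth levels.*

## 4. Regularity Results

Uniqueness does not by itself rule out downward jumps in consumption. Slightly more risk does.

**Theorem 4.1.** *In the setting of example 2.2, suppose that each $F(\cdot,\eta)$ is concave, each $g(\cdot\mid\eta)$ is $\alpha$-unimodal, and*
$$(\alpha+1)(1-\beta)\le\gamma.\tag{5}$$
*Then the equilibrium is unique, $\phi^*$ is concave in $s$, and*
$$0\le c^*(a',z)-c^*(a,z)\le a'-a\qquad\text{for all }a<a'\text{ and }z\in\mathsf Z.$$

**Theorem 4.2.** *Let utility be CRRA with $\gamma>1$, let $\delta\in(0,1)$, and suppose that (5) fails. There is a model with three exogenous states, affine technologies and $\xi\sim g_\alpha$ that has an equilibrium, but none in which consumption is nondecreasing in wealth in every state.*

Thus, when $\gamma/(1-\beta)-1<\alpha\le\gamma/(1-\beta)$, equilibrium is unique but consumption can fall with wealth.

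## 5. Applications

Utility is CRRA in this section.

### 5.1. Risky returns and earnings

Let $a_{t+1}=R_{t+1}s_t+Y_{t+1}$. Suppose that, given $(z_t,z_{t+1})$, the pair $(\log R,\log Y)$ has a positive $C^1$ density $p$. This fits example 2.2 with $\xi=Y$, $\eta=R/Y$ and $F=1+\eta s$. Define
$$D:=(\partial_1\log p+\partial_2\log p)(\log R,\log Y).$$
The conditional density of $\log Y$ given $\eta$ is proportional to $t\mapsto p(t+\log\eta,t)$. Hence $\nu[g]=(1-\kappa D)g\,dx$. Provided that the moments in example 2.2 are finite, we can take
$$\Lambda=\mathbb E|1-\kappa D|,\qquad G=\mathbb E|1-\kappa D|R^\theta .$$

If $p$ is normal with covariance matrix $\Sigma$, then $D$ is normal with mean zero and variance $\sigma^{-2}:=\mathbf 1'\Sigma^{-1}\mathbf 1$. Writing $\Phi$ for the standard normal distribution function, we obtain
$$\Lambda=1+2\Big[\frac{\Phi'(t)}t-\Phi(-t)\Big],\qquad t:=\frac{\gamma\sigma}{1-\beta}.$$
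For $\gamma\ge1$, equilibrium is therefore unique whenever $r(K)<1$. (For $\gamma=1$, note that $G\to\Lambda$ as $\theta\downarrow0$.) The means of $\log R$ and $\log Y$ play no role and may depend on the state in any way. Under stochastic volatility, $\delta\Lambda$ may exceed one in calm states, since only $r(K)$ matters.

### 5.2. Stochastic growth

Let $a_{t+1}=\xi_{t+1}f(s_t)$, where $f$ is continuous and nondecreasing, $f(0)>0$, and $f(s)/s\to0$ as $s\to\infty$. Let $\{\xi_t\}$ be iid and $\alpha$-unimodal, with $\mathbb E\,m(\xi)<\infty$. Since $\bar R$ can be chosen arbitrarily small, (4) yields uniqueness for every $\delta<1$, even if $f$ is not concave. If $f$ is concave and (5) holds, consumption is continuous and nondecreasing.

### 5.3. A risk-free return with capped saving

Let $a_{t+1}=R\min\{s_t,\bar s\}+Y_{t+1}$, where $Y$ is iid on $[\underline y,\bar y]\subset(0,\infty)$ with a density of total variation $v$ on $\mathbb R$. Since $\nu[k]^-\le\kappa x(dk)^+$ and $\nu[k]$ has mass one, equilibrium is unique whenever
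$$\delta\,[1+\kappa(R\bar s+\bar y)v]<1 .$$

### 5.4. Numerical example

Let $\beta=0.7$ and $\gamma=3$. Conditions (4) and (5) read $\alpha\le10$ and $\alpha\le9$. The first is met by a shock $\xi\sim g_{10}$, whose logarithm has a standard deviation of 10%.

For the lognormal model with constant $\Sigma$, the table lists discount factors up to which uniqueness is guaranteed.

| $t=\gamma\sigma/(1-\beta)$ | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|
| $1/\Lambda$, rounded down | 0.857 | 0.962 | 0.991 | 0.998 | 0.9997 |

Suppose that the shocks are independent, that $\log R$ has standard deviation $0.18$, and that $\log Y$ has conditional variance $0.075$. Then $\sigma>0.15$. Equilibrium is therefore unique for all $\beta\ge0.7$, $\gamma\ge3$ and $\delta\le0.96$.

## Appendix A: Proof of Section 2 and 3 Results

We suppress $z$ when it is fixed. Two facts are used repeatedly.

First, if $f\ge0$ is integrable on $(0,\infty)$, then $xf(x)\to0$ along some sequence tending to $0$ and along some sequence tending to $\infty$. Integrating by parts between points of such sequences gives
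$$\int x^p\,d\nu[k]=(1+\kappa p)\int x^pk\,dx,\qquad p\in\{0,\theta\},\tag{6}$$
whenever the left side is defined and the right side is finite.

Second, (6) and assumptions 2.1–2.3 imply that $\int x^\theta k\,dx\le Gs^\theta+C$ and $\int mk\,dx\le C(1+s^\theta)$. Since $r(H)<1$ and $\delta<1$, iterating these bounds shows that, under any policies,
$$\sum_{j\ge1}\delta^j\,\mathbb E\,[m(a_{t+j})\mid a_t=a,\ z_t=z]\le C(1+a^\theta).\tag{7}$$

*Proof of example 2.2.* Given $\eta$, next period wealth has density $k_s(x\mid\eta)=g(x/F\mid\eta)/F$, where $F=F(s,\eta)$. The measure $\nu[k_s(\cdot\mid\eta)]$ is the image of $\nu[g(\cdot\mid\eta)]$ under $x\mapsto Fx$. Because (1) is linear in $k$, the measure $\nu[k]$ is the average of these images. It is finite, with $\int d|\nu[k]|\le\mathbb EL_0$, so $k$ has locally bounded variation. Also,
$$\int x^\theta d|\nu[k]|\le\mathbb EL_\theta F^\theta\le s^\theta\,\mathbb EL_\theta\bar R^\theta+\mathbb EL_\theta\bar Y^\theta .$$

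Expected utility of wealth is at least $\mathbb Eu(\xi F(0,\eta))$. If $s_n\to s$, then $k_{s_n}(x\mid\eta)\to k_s(x\mid\eta)$ for almost every $x$. Moreover, $\mathbb Em(\xi F(s_n,\eta))\to\mathbb Em(\xi F(s,\eta))$ by dominated convergence. Scheffé's lemma gives convergence in $L^1(m\,dx)$. ∎

**Lemma A.1.** *Let $\phi\in\mathscr H$, and drop the subscript $\phi$.*

1. *The function $s(\cdot)$ is nondecreasing and right continuous. The maximizer is unique outside a countable set.*
2. *$W$ is continuous and increasing. The set $O:=\{x:c(x)>0\}$ is open and has null complement. On $O$, $W$ is locally Lipschitz with $W'=u'(c)$ almost everywhere.*
3. *Both $|W(x)-u(x)|$ and $|B(x)-\beta u(x)|$ are at most $\max_{s\le x}|\phi(s)|$.*

*Proof.* Let $x<x'$, let $s$ be optimal at $x$, and let $s'<s$. By strict concavity,
$$u(x'-s')-u(x'-s)<u(x-s')-u(x-s)\le\phi(s)-\phi(s').$$
So $s'$ is not optimal at $x'$. Every selection of maximizers is thus nondecreasing, and the maximizer is unique outside a countable set. By the maximum theorem, $W$ is continuous and $s(\cdot)$ is upper semicontinuous, hence right continuous. This proves part 1 and shows that $c$ is lower semicontinuous.

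For $h>0$, keeping saving fixed gives
$$u(c(x)+h)-u(c(x))\le W(x+h)-W(x)\le u(c(x+h))-u(c(x+h)-h),$$
where the second inequality requires $h<c(x+h)$. On compact subsets of $O$, $c$ is bounded away from zero. Hence $W$ is locally Lipschitz on $O$, with $W'=u'(c)$ at continuity points of $c$. Since $\tau(c)\le c/\gamma$, we have $u'(0+)=\infty$, so $W$ has infinite right derivative off $O$. A monotone function has a finite derivative almost everywhere, and part 2 follows.

Part 3 follows from $u(x)+\phi(0)\le W(x)\le u(x)+\max_{s\le x}\phi(s)$ and $B=\beta W+\varepsilon\phi(s(\cdot))$. ∎

If $u(0)=-\infty$, then $O=(0,\infty)$. Also, $W_\phi-W_\psi\to\phi(0)-\psi(0)$ as $x\downarrow0$. These facts give (3), with the integral read as improper at zero.

*Proof of proposition 3.1.* Lemma A.1 gives $|B_\phi|\le Cm$. Hence $S\phi$ is continuous by assumption 2.2, and $|S\phi|\le C(1+s^\theta)$.

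Consider an equilibrium, and let $s=a-c_t(a)$. Optimality gives $u(c_t)+\phi_t(s)\ge u(a)+\phi_t(0)$, and hence $\phi_t(s)\ge\phi_t(0)$. It follows that
$$\beta V_t(a)=\beta[u(c_t)+\phi_t(s)]+\varepsilon\phi_t(s)\ge\beta u(a)+\phi_t(0).$$
By (7), $V_t(a)\le C(1+a^\theta)$. Thus $|V_t|\le Cm$ uniformly in $t$, and $\{\phi_t\}$ is a bounded sequence in $\mathscr H$. By lemma A.1, $c_t=c_{\phi_t}$ and $\beta V_t=B_{\phi_t}$ outside a countable set. Since transitions have densities, $\phi_t=S\phi_{t+1}$.

Conversely, let $\phi=S\phi$ and $V:=B_\phi/\beta$. Under $c_\phi$ we have $V(a_t,z_t)=u(c_t)+\delta\,\mathbb E_tV(a_{t+1},z_{t+1})$. Both $|V|$ and $|u(c_\phi)|$ are at most $Cm$. Iterating and using (7) shows that $V$ is the discounted utility generated by $c_\phi$. The value of saving is therefore $S\phi=\phi$, against which $c_\phi$ is optimal. ∎

*Proof of lemma 3.1.* Write $c_i,W_i,B_i$ for the objects associated with $\phi_i$, and let $\nu:=\nu[k]$. Put
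$$w:=W_1-W_0,\qquad q:=\gamma\,\tau(c_0).$$
Since $\omega$ is nondecreasing, $|w|\le\omega$.

**Step 1.** We bound the conflict between selves by the gap in marginal utility. Fix $x$ with $c_0(x),c_1(x)>0$. The function $c\mapsto u(c)+\tau(c_0)u'(c)$ has derivative $u''(c)[\tau(c_0)-\tau(c)]$. As $\tau$ is nondecreasing, it is minimized at $c=c_0$. Hence
$$u(c_0)-u(c_1)\le\tau(c_0)\,[u'(c_1)-u'(c_0)].$$
By lemma A.1, $dW_1\ge u'(c_1)\,dx$. Also $q\,dW_0=q\,u'(c_0)\,dx$, because $q$ vanishes wherever $c_0$ does. Using (2), we obtain the following inequality between measures:
$$(B_1-B_0)\,dx\le w\,dx+\kappa q\,dw.\tag{8}$$

**Step 2.** We compare $\mu:=k\,dx-\kappa\,d(kq)$ with $\nu$. The function $\gamma\tau$ is nondecreasing, is 1-Lipschitz and vanishes at zero, while $x-c_0(x)$ is nondecreasing. Therefore $0\le q\le x$ and $dq\le dx$. The product rule gives
$$d(kq)=k(x-)\,dq+q\,dk\le k\,dx+q\,dk.$$
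Since $\nu=(1-\kappa)k\,dx-\kappa x\,dk$ and $\kappa\le1$,
$$\mu\ \ge\ (1-\kappa)k\,dx-\kappa q\,dk\ =\ \frac qx\,\nu+\Big(1-\frac qx\Big)(1-\kappa)k\,dx\ \ge\ -\nu^-.\tag{9}$$

**Step 3.** Let $I=(l,h]$ with $0<l<h<\infty$. Multiplying (8) by $k$ and integrating by parts gives
$$\int_I(B_1-B_0)k\,dx\le\int_Iw\,d\mu+\kappa\,[kqw]_l^h .$$
By (9) and $|w|\le\omega$,
$$\int_Iw\,d\mu=\int_Iw\,d(\mu+\nu^-)-\int_Iw\,d\nu^-\le\int_I\omega\,d\mu+2\int_I\omega\,d\nu^- .$$
Next, $\mu=\nu+\kappa\,d\big(k(x-q)\big)$, with $k(x-q)\ge0$ and $d\omega\ge0$. Another integration by parts gives
$$\int_I\omega\,d\mu\le\int_I\omega\,d\nu+\kappa\,[k(x-q)\omega]_l^h .$$
Combining these inequalities and using $|\nu|=\nu+2\nu^-$, we find
$$\int_I(B_1-B_0)k\,dx\le\int_I\omega\,d|\nu|+2\,l\,k(l)\,\omega(l)+2\,h\,k(h)\,\omega(h).$$
Because $k\omega$ is integrable, the last two terms vanish along suitable sequences $l\to0$ and $h\to\infty$. This proves the upper bound. Exchanging $\phi_0$ and $\phi_1$ proves the lower bound. ∎

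*Proof of theorem 3.1.* Suppose that $|\phi_1-\phi_0|(s,z)\le A_0(z)+A_1(z)s^\theta$ for nonnegative vectors $A_0,A_1$. By lemma 3.1 and assumptions 2.3 and 3.1, $|S\phi_1-S\phi_0|$ satisfies the same bound with $(A_0,A_1)$ replaced by
$$N\begin{pmatrix}A_0\\A_1\end{pmatrix},\qquad N:=\begin{pmatrix}K&\delta CP\\0&H\end{pmatrix}.$$
Starting from $A_0=A_1=\|\phi_1-\phi_0\|\mathbf 1$, we obtain
$$\|S^n\phi_1-S^n\phi_0\|\le\|N^n\|_\infty\|\phi_1-\phi_0\|,$$
where $\|\cdot\|_\infty$ is the largest row sum. Since $r(N)=\max\{r(K),r(H)\}<1$, some power of $S$ is a contraction. This yields the unique fixed point and the stated rate. Proposition 3.1 completes part 1.

For any equilibrium, $\{\phi_t\}$ is bounded and $\phi_t=S^n\phi_{t+n}$. Hence
$$\|\phi_t-\phi^*\|\le\|N^n\|_\infty\sup_j\|\phi_j-\phi^*\|\to0,$$
which gives part 2. Finally, $S^n\phi\to\phi^*$ locally uniformly, so maximizers converge wherever the limiting maximizer is unique. ∎

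*Proof of theorem 3.2.* Write $xk=x^\alpha f$ with $f$ nonincreasing. Then $d(xk)\le\alpha k\,dx$, so $\nu[k]\ge(1-\kappa\alpha)k\,dx\ge0$. By (6), $\nu[k]$ has mass one. Assumption 3.1 holds with $K=\delta P$. ∎

The remaining proofs use the following identity. If $\xi\sim g_\alpha$ and $\Psi(y):=\mathbb EB(y\xi)=\alpha y^{-\alpha}\int_0^yx^{\alpha-1}B(x)\,dx$, then
$$\Psi'(y)=\frac\alpha y\,[B(y)-\Psi(y)]\quad\text{almost everywhere}.\tag{10}$$
For $\alpha>\gamma-1$ we write $M:=\mathbb E\xi^{1-\gamma}=\alpha/(\alpha+1-\gamma)$.

*Proof of theorem 3.3.* We find two disjoint sets of saving policies, each invariant under best response.

**Step 1: the technology.** Put $\lambda:=\delta\alpha\kappa>1$ and $R:=1/(\beta\delta M)$. The inequality $1/R<\lambda$ is equivalent to $\gamma<\varepsilon(\alpha+1)$, and so it holds. Since also $2\sqrt\lambda<1+\lambda$, we can choose $j>0$ such that
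$$b:=1+\frac1R+\frac{2j}{\gamma R^2}\quad\text{satisfies}\quad2\sqrt\lambda<b<1+\lambda .\tag{11}$$
For small $\bar s>0$, let $F(s):=1+Rs-js^2$ on $[0,\bar s]$, and let $F$ equal $\bar a:=F(\bar s)$ thereafter. Since $\alpha>\gamma$ and $F$ is bounded, example 2.2 shows that assumptions 2.2–2.3 hold with $G=0$. Next period wealth always lies in $(0,\bar a)$.

**Step 2: best responses.** Let $\Pi$ be the set of nondecreasing $\pi\colon(0,\bar a]\to[0,\bar s]$ that vanish on $(0,1-\sqrt{\bar s})$. It is a compact convex subset of $L^1$. For $\pi\in\Pi$, define
$$E_\pi(x):=\int_0^x[u'(t-\pi(t))-u'(t)]\,dt+\varepsilon[u(x)-u(x-\pi(x))],$$
$$\Psi_\pi(y):=\mathbb E\,(\beta u+E_\pi)(y\xi),\qquad\phi_\pi:=\delta\,\Psi_\pi\circ F.$$
Let $\pi^+$ be the restriction of $s_{\phi_\pi}$ to $(0,\bar a]$. As $\phi_\pi$ is constant beyond $\bar s$, we have $\pi^+\le\bar s$.

Below, $o(1)$ denotes terms that tend to zero with $\bar s$, uniformly in $\pi$ and in the arguments. Because $\pi$ is monotone and is positive only near $1$, we have $E_\pi(x)=(\varepsilon+o(1))\pi(x)$. For the same reason, $\mathbb EE_\pi(y\xi)=o(1)\pi(y)$ for $y\in[1,\bar a]$. By (10),
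$$\Psi_\pi'(y)=\beta My^{-\gamma}+(\alpha\varepsilon+o(1))\,\pi(y).$$
Using $\beta\delta MR=1$ and $\delta\alpha\varepsilon=\gamma\lambda$, we get, for almost every $s\in(0,\bar s)$,
$$\phi_\pi'(s)=1-\Big(\gamma R+\frac{2j}R+o(1)\Big)s+(\gamma\lambda R+o(1))\,\pi(F(s)).$$
Consequently,
$$X(s):=s+\phi_\pi'(s)^{-1/\gamma}=1+R\big[(b+o(1))s-(\lambda+o(1))\,\pi(F(s))\big].\tag{12}$$
The objective $u(x-s)+\phi_\pi(s)$ is locally absolutely continuous in $s$, and its derivative has the sign of $x-X(s)$. Since $X\ge1-O(\bar s)$, the policy $\pi^+$ vanishes below $1-\sqrt{\bar s}$ when $\bar s$ is small. Hence $\pi^+\in\Pi$.

The map $\pi\mapsto\pi^+$ is continuous in $L^1$. Indeed, $\pi_n\to\pi$ implies that $\phi_{\pi_n}\to\phi_\pi$ uniformly, and then $\pi_n^+\to\pi^+$ wherever the maximizer is unique.

**Step 3: two invariant sets.** With inequalities understood almost everywhere, let
$$\Pi_0:=\Big\{\pi\in\Pi:\pi(x)\le\frac{(x-1)^+}{R\sqrt\lambda}\Big\},\qquad\Pi_1:=\{\pi\in\Pi:\pi(F(s))\ge s\text{ on }(0,\bar s)\}.$$
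Both sets are nonempty, closed and convex.

If $\pi\in\Pi_0$, then $\pi(F(s))\le s/\sqrt\lambda$. For small $\bar s$, (11) and (12) give $X(s)\ge1+R\sqrt\lambda\,s$. The objective is then strictly decreasing for $s>(x-1)^+/(R\sqrt\lambda)$, so $\pi^+\in\Pi_0$.

If $\pi\in\Pi_1$, then $X(s)\le1+R(b-\lambda+o(1))s\le F(s)$ for small $\bar s$. At wealth $F(s_0)$, the objective is strictly increasing on $[0,s_0]$, so $\pi^+\in\Pi_1$.

By Schauder's theorem, each set contains a fixed point. These differ almost everywhere on $(1,\bar a)$, since $s/\sqrt\lambda<s$.

**Step 4: fixed points give equilibria.** Let $\pi=\pi^+$ and $\phi:=\phi_\pi$. Near zero we have $W_\phi=u+\phi(0)$. On $(0,\bar a]$, lemma A.1 gives $W_\phi'(x)=u'(x-\pi(x))$ almost everywhere. Hence $B_\phi=\beta u+E_\pi+\phi(0)$ almost everywhere on $(0,\bar a]$, and $S\phi=\phi+\delta\phi(0)$.

Adding a constant to $\phi$ leaves the policy unchanged and adds $\delta$ times that constant to $S\phi$. So $\phi+\delta\phi(0)/(1-\delta)$ is a fixed point of $S$. By proposition 3.1, $c_\phi$ is a stationary equilibrium. ∎

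## Appendix B: Proof of Section 4 Results

*Proof of theorem 4.1.* The transition densities are $\alpha$-unimodal and (5) implies (4), so theorem 3.2 applies. The functions in $\mathscr H$ that are concave and nondecreasing in $s$ form a nonempty closed set. We show that $S$ preserves it.

Let $\phi$ be such a function. The maximizer is unique, and $u(c)+\phi(x-c)$ has increasing differences in $(c,x)$, so $c=c_\phi$ is nondecreasing. By lemma A.1, $c$ is also 1-Lipschitz and positive. Thus $p:=u'(c)=W_\phi'$ is nonincreasing and locally Lipschitz, and $B=B_\phi$ satisfies
$$B'=p\,(1-\varepsilon c')=p+\varepsilon\tau(c)\,p',\qquad\beta p\le B'\le p .\tag{13}$$

Each $g(\cdot\mid\eta)$ is a scale mixture of $g_\alpha$, and $F$ is concave and nondecreasing. It therefore suffices to show that the function $\Psi$ in (10) is concave and nondecreasing. It is finite, because an $\alpha$-unimodal density dominates a positive multiple of $x^{\alpha-1}$ near zero, and $m$ is integrable against the transition densities. From (10),
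$$\Psi'(y)=\alpha y^{-\alpha-1}\int_0^yx^\alpha B'(x)\,dx\ge0,\qquad y\Psi''(y)=\alpha B'(y)-(\alpha+1)\Psi'(y).\tag{14}$$
By (5), $\varepsilon\tau(c(x))\le\kappa x\le x/(\alpha+1)$. Since $p'\le0$, (13) yields
$$(\alpha+1)x^\alpha B'\ge(x^{\alpha+1}p)' .$$
By (13) and (14), $x^\alpha p$ is integrable at zero, so $x^{\alpha+1}p\to0$ along a sequence tending to zero. Integrating gives $(\alpha+1)\Psi'\ge\alpha p\ge\alpha B'$. Hence $\Psi''\le0$ almost everywhere. As $\Psi'$ is locally Lipschitz, $\Psi$ is concave.

It follows that $\phi^*$ is concave and nondecreasing. The bounds on $c^*$ were shown in the second paragraph. ∎

*Proof of theorem 4.2.* Failure of (5) implies $\alpha+1>\gamma$, so $M<\infty$. Let the exogenous state move deterministically along $0\to1\to2\to2$. Let next period wealth be $\xi(1+s)$ from state $0$, $\xi(y+Rs)$ from state $1$, and $\xi$ from state $2$. Here $y>0$ will be small and $R:=y^\gamma/(\beta\delta M)$.

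In state $2$ the consumer saves nothing. Solving backward from that state produces an equilibrium, and determines each $\phi(\cdot,z)$ up to a constant in any equilibrium.

In state $1$ we obtain $\phi'(s,1)=(1+js)^{-\gamma}$, where $j:=R/y$. Saving is therefore $n(a-1)^+$, with $n:=1/(1+j)$. Since $\gamma>1$, we have $n\to1$ as $y\to0$.

Let $B$ be the function (2) in state $1$, and define $\Psi$ by (10). Then $B'=\beta u'$ on $(0,1)$, so $\Psi'(1)=\beta M$. Also $B'(1+)=\beta+\varepsilon n$. By (14),
$$\Psi''(1+)=\alpha(\beta+\varepsilon n)-(\alpha+1)\beta M\ \longrightarrow\ \frac{\alpha\,[\varepsilon(\alpha+1)-\gamma]}{\alpha+1-\gamma}>0\qquad(y\to0).$$
Fix $y$ with $\Psi''(1+)>0$. Then $\phi(s,0)=\delta\Psi(1+s)$ is continuously differentiable, and its derivative is positive and strictly increasing near $s=0$.

Suppose that consumption in state $0$ were nondecreasing. Saving is also nondecreasing, so both would be continuous. Saving tends to zero with wealth and is positive at large wealth, so it would take every small positive value. At those values, the first order condition $\phi'(s,0)=u'(c)$ would make $\phi'(\cdot,0)$ nonincreasing. This is a contradiction. ∎
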